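# A SHORT PROOF OF THE LIMIT THEOREMS FOR FRACTAL DIMENSION ESTIMATORS OF TRANSFORMED GAUSSIAN FIELDS

Claude

*Autonomous unpublished manuscript*

Chan and Wood (2004) described the fixed-domain limit laws of increment-based estimators of fractal dimension when the data are a smooth function $g\{X(t)\}$ of a stationary Gaussian field on $\mathbf R^d$, $d=1$ or $2$. We give a short, self-contained proof covering every case of their two theorems, with less smoothness required of $g$. Each squared increment is split into squared first differences. Each of these is expanded about its midpoint, which is exactly independent of the difference. The odd Taylor terms then disappear, and a single integration-by-parts inequality controls the fluctuations. The argument also shows that the published statements need three amendments. Two constants in the first theorem are misstated, a boundary term is missing when $d=2$ and $\alpha\ge1$, and the integrator in the second theorem is a function of $X$ rather than independent of it. We prove the amended statements and give counterexamples to the printed ones.

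## 1. Introduction.

1.1. *Background.* Let $X$ be a stationary Gaussian field whose variogram behaves like $\|t\|^\alpha$ near the origin. Its graph has dimension $d+1-\alpha/2$, and $\alpha$ can be estimated by a log–log regression of mean squared increments on the lag. For the limit theory of such estimators, see Constantine and Hall (1994), Kent and Wood (1997) and Istas and Lang (1997).

Chan and Wood (2004), henceforth CW, extended this theory to observations $g\{X(t)\}$. Their Theorem A gives a Lebesgue integral, a mixed normal limit or the sum of the two, and their Theorem B gives a double stochastic integral. Their proof uses Hermite expansions, the diagram formula and a separate analysis of each Taylor term. It imports a central and a noncentral limit theorem, and parts of it are given only in outline.

1.2. *Weighted quadratic variations.* The closest later work concerns sums of squared increments of a fractional Brownian motion, weighted by a function of the process. Nourdin (2008) and Nourdin, Nualart and Tudor (2010) found the same three types of limit, by separate arguments in the different ranges. The critical index, which corresponds to $2\alpha=d$, was settled by Nourdin and Réveillac (2009), Burdzy and Swanson (2010) and Nourdin and Nualart (2010). Liu and Tindel (2020) gave a treatment by rough paths. These results concern one-parameter processes and do not contain the theorems of CW.

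We borrow several ideas from this literature. Nourdin and Nualart (2010) write a weighted variation as a multiple Skorohod integral plus corrections. Nualart and Zeineddine (2018), who study odd powers, combine symmetric weights, freezing of the weight on blocks and a Sobolev bound for Skorohod integrals. Symmetric weights appear earlier in Gradinaru, Nourdin, Russo and Vallois (2005), and blocks appear in CW. Our Cauchy-sequence argument for Theorem B is modeled on the construction of the Hermite process in Nourdin, Nualart and Tudor (2010).

1.3. *The present approach.* We start from an identity familiar in geostatistics: if $\sum_j a_j=0$, then

$$\Big(\sum_j a_jy_j\Big)\Big(\sum_k a_kz_k\Big)=-\frac12\sum_{j,k}a_ja_k(y_j-y_k)(z_j-z_k).\tag{1.1}$$

It reduces an increment of any order, in either dimension, to first differences. By stationarity, $X(s)+X(t)$ is independent of $X(s)-X(t)$. Expansion about the midpoint therefore produces a Skorohod integral with no correction terms, and it produces no cubic Taylor term.

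As a result, we never estimate covariances between the field and its increments, and the cases $2\alpha<d$, $2\alpha=d$ and $2\alpha>d$ are handled together. No Hermite expansion, diagram formula or limit theorem for Gaussian functionals is quoted. The Gaussian calculus that we need is proved in a few lines.

The theorems are stated in Section 2, and the counterexamples are in Section 3. Section 4 contains three lemmas and Section 5 the proofs. Two calculations with constants are placed in the Appendix.

## 2. Main results.

2.1. *Preliminaries.* Let $d\in\{1,2\}$ and $Q=[0,1]^d$. Let $X$ be a continuous stationary Gaussian field with covariance function $\gamma$ and, without loss of generality, mean zero. The grid $\mathcal I_n=\{i\in\mathbf Z^d:0\le i[l]<n_0[l]\}$ has $n=\prod_l n_0[l]$ points. Put

$$\varepsilon=n^{-1/d},\qquad \Lambda_n=\operatorname{diag}(n^{1/d}/n_0[l]),\qquad t_i=\varepsilon\Lambda_ni,\qquad X_i=X(t_i).$$

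An increment of order $p\ge0$ is a finite array $\{a_j:j\in\mathbf Z^d\}$ such that $\sum_ja_jf(j)=0$ for all polynomials $f$ of degree at most $p$, but not for all of degree $p+1$. For $u=1,\dots,m$ define

$$\bar Z_u=n^{-1}\sum_{i\in\mathcal I_n}\Big\{\sum_ja_jg(X_{i+uj})\Big\}^2,\qquad Y_{iu}=\varepsilon^{-\alpha/2}\sum_ja_jX_{i+uj},\qquad\mu_u=EY_{iu}^2.$$

Given fixed weights with $\sum L_u=0$ and $\sum L_u\log u=1$, the estimator and its centering are

$$\hat\alpha=\sum_uL_u\log\bar Z_u,\qquad\alpha_n=\sum_uL_u\log\mu_u.$$

We assume the following.

(C1) For some $\alpha\in(0,2)$, $\gamma(t)=\gamma(0)-\psi(t)+o(\|t\|^\alpha)$ as $t\to0$, where $\psi(t)=\|t\|^\alpha M(t/\|t\|)$ and $M$ is continuous. The partial derivatives of $\gamma$ of order $r=1,\dots,4$ exist and are bounded by $C\|t\|^{\alpha-r}$ for $0<\|t\|\le2$.

(C2) $g$ has five continuous derivatives.

(C3) The zero set of $g'$ is Lebesgue null.

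(C4) $\Lambda_n$ converges to a matrix $\Lambda$.

The limiting variogram on the grid is $\nu(j)=2\psi(\Lambda j)$. By (1.1),

$$\mu_u\to u^\alpha\mu,\qquad\mu=-\tfrac12\sum_{j,k}a_ja_k\nu(j-k),$$

and we assume, as CW do, that $\mu>0$. Similarly,

$$E(Y_{ku}Y_{0v})\to\rho_{uv}(k)=-\tfrac12\sum_{j,l}a_ja_l\,\nu(k+uj-vl).$$

Put $\ell_u=L_u/(u^\alpha\mu)$ and $\omega_{jk}=-a_ja_k\nu(j-k)/(2\mu)$, so that $\sum\omega_{jk}=1$. The constants in the theorems are

$$\sigma^2=2\sum_{k\in\mathbf Z^d}\sum_{u,v}\ell_u\ell_v\rho_{uv}(k)^2,\qquad\kappa=-\frac14\sum_{j,k}\omega_{jk}\nu(j-k),\qquad c=\sum_{j,k}\omega_{jk}\frac{j+k}2,$$

$$\chi=\sum_u\ell_uu^2,\qquad\theta=\Lambda\sum_ja_j\,j.$$

Write $h=(g')^2$, and define

$$G_r=\int_Qh\{X(t)\}^r\,dt,\qquad J=\int_Q[g''\{X(t)\}]^2\,dt,\qquad\Delta(y)=\int_{\partial Q}h\{X(t)\}\,(\Lambda y)^T\mathbf n(t)\,dt,$$

where $\mathbf n$ is the outward unit normal. When $d=1$, the last integral means $y[h\{X(1)\}-h\{X(0)\}]$. Finally, set

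$$F=\Big(\sum_uL_uu^\alpha\Big)\frac{\kappa J}{G_1},\qquad F_\partial=\Big(\sum_uL_uu\Big)\frac{\Delta(c)}{G_1}.\tag{2.1}$$

Let $B$ be Gaussian white noise on $Q$, independent of $X$. Let $X(t)=\int e^{\mathrm it^Tx}\,dZ_X(x)$ be the spectral representation of $X$, and put $dZ_S(x)=\mathrm i\theta^Tx\,dZ_X(x)$. Joint convergence with $X$ refers to $X$ as a random element of $C(Q)$.

2.2. *The theorems.* Conditions (C1)–(C4) are assumed in both results.

THEOREM A. *Let $4+4p-2\alpha>d$. Then $0<\sigma<\infty$ and*

$$\hat\alpha-\alpha_n=n^{-\alpha/d}F+n^{-1/d}F_\partial+n^{-1/2}\sigma\frac{\sqrt{G_2}}{G_1}Z_n+o_p(n^{-\alpha/d}+n^{-1/2}),\tag{2.2}$$

*where $(Z_n,X)\xrightarrow{\mathcal D}(Z,X)$ and $Z\sim N(0,1)$ is independent of $X$.*

*In particular, if $2\alpha<d$, then $n^{\alpha/d}(\hat\alpha-\alpha_n)\to F$ in probability. If $2\alpha\ge d$, then, jointly with $X$,*

$$n^{1/2}(\hat\alpha-\alpha_n)\xrightarrow{\mathcal D}1_{\{2\alpha=d\}}F+1_{\{d=2\}}F_\partial+\frac\sigma{G_1}\int_Qh\{X(t)\}\,dB(t).$$

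THEOREM B. *Let $4+4p-2\alpha<d$, that is, $p=0$ and $\alpha>2-d/2$. Then, in probability,*

$$n^{(2-\alpha)/d}(\hat\alpha-\alpha_n)\to\frac\chi{G_1}\int_{\mathbf R^d}\int_{\mathbf R^d}\Big[\int_Qe^{\mathrm it^T(x_1+x_2)}h\{X(t)\}\,dt\Big]\,dZ_S(x_1)\,dZ_S(x_2).$$

The double integral is a Skorohod integral, which is the extension of the Wiener–Itô integral to random integrands. It is constructed in the course of the proof.

2.3. *Discussion.* We compare these statements with those of CW.

1. CW require seven derivatives of $g$, and they require expansions of $\gamma$ and its derivatives with power-law remainders. Only the consequence (C1) is needed here. They display their condition as $t\to0$ but apply it at all lags, in their (5.2) and (5.3), and we read it in the same way. A purely local condition is not enough, since a process of period $1/2$ repeats its increments and so doubles the variance.

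2. When $d=2$, CW ask only that $n_0[1]/n_0[2]$ stay away from $0$ and $\infty$, although their constants are limits which in general depend on this ratio. Under their condition, every subsequence has a further subsequence satisfying (C4), and the theorems apply to it.

3. For affine $g$ we have $F=F_\partial=0$ and $\sqrt{G_2}=G_1$. Thus $\sigma^2$ is the asymptotic variance in the Gaussian case, as in CW. Their expansion (2.12), which has a fixed variable $Z$, is to be understood in the sense of (2.2).

4. The formula for $F$ in CW also contains a multiple of $\int g'(X)g'''(X)\,dt$. Once two slips in their constants are repaired, its coefficient is zero and their $F$ equals ours. The calculation is in the Appendix.

5. The term $n^{-1/d}F_\partial$ does not appear in CW. It is absorbed by the remainder unless $d=2$ and $\alpha\ge1$. It also vanishes when $c=0$, for example when $a_{-j}=a_j$. In these cases (2.2) is their expansion. In the remaining case the term cannot be dropped; see Example 3.1. It is an edge effect of the kind described by Guyon (1982).

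6. Theorem B has the rate and the integrand given by CW. However, they take $Z_S$ to be independent of $X$, with a law determined by the behavior of $\gamma$ at the origin. Example 3.2 shows that their statement is false. That the limit is a function of the process agrees with the result of Nourdin, Nualart and Tudor (2010) for fractional Brownian motion.

## 3. Two examples.

In both examples $m=2$, so that $L_2=-L_1=1/\log2$. The hypotheses of CW hold in each.

EXAMPLE 3.1. Take $d=2$, a square grid, $\gamma(t)=\exp(-\|t\|^\alpha)$ with $1<\alpha<2$, and $g(x)=2e^{x/2}$. Use the square increment $a_{(0,0)}=a_{(1,1)}=1$, $a_{(1,0)}=a_{(0,1)}=-1$. By symmetry, $c=(\frac12,\frac12)$. Hence $2\Delta(c)$ is the integral of $e^{X(t)}$ over the top and right edges of $Q$, minus its integral over the other two edges.

Let $s=(1,1)$. Then $\operatorname{cov}\{e^{X(t)},X(s)\}=e^{1/2}\gamma(t-s)$. The first two edges lie within distance $1$ of $s$, and the other two lie at distance at least $1$. So $\operatorname{cov}\{\Delta(c),X(s)\}>0$, and $P(F_\partial\ne0)>0$.

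With $V=\sigma^2G_2/G_1^2$, the characteristic function of the limit in Theorem A has real part $E\{\cos(\lambda F_\partial)e^{-\lambda^2V/2}\}$. For some $\lambda$ this is strictly less than $Ee^{-\lambda^2V/2}$, the value asserted by CW.

EXAMPLE 3.2. Take $d=1$, first differences, $g(x)=x$ and $\gamma(t)=e^{-|t|^\alpha}+\lambda\cos t$, where $3/2<\alpha<2$ and $\lambda\ge0$. Neither $\psi$ nor the limiting covariances $\rho_{uv}$ depend on $\lambda$, so the limit law printed in CW does not depend on $\lambda$.

The proof of Theorem B applies directly with $h\equiv1$. By (4.4) and (5.8), the actual limit has variance

$$2\chi^2\int_0^1\!\!\int_0^1\gamma''(s-t)^2\,ds\,dt.$$

Since $\chi\neq0$, this tends to infinity with $\lambda$.

## 4. Some lemmas.

From now on $n$ is large, and $C$ denotes constants that do not depend on $n$. For $q=1,2$, put

$$s_q^2=n^{-1}\sum_{k\in\mathcal I_n-\mathcal I_n}(1+\|k\|)^{2\alpha-4q}.$$

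Then $\varepsilon\le n^{-1/2}\le s_q\to0$. Also,

$$\varepsilon^\alpha s_1^2=o(n^{-1}).\tag{4.1}$$

Indeed, $n\varepsilon^\alpha s_1^2=\sum_k\{\varepsilon(1+\|k\|)\}^\alpha(1+\|k\|)^{\alpha-4}$. The factor in braces is bounded and tends to zero for each $k$, and $4-\alpha>d$, so dominated convergence applies.

LEMMA 4.1. *Let $q\in\{1,2\}$. Let $Y_i=\varepsilon^{-\alpha/2}\sum_ja'_jX_{i+j}$ and $Y'_i=\varepsilon^{-\alpha/2}\sum_ja''_jX_{i+j}$, where the two arrays are fixed increments of order at least $q-1$. Then*

$$|E(Y_iY'_{i'})|\le C(1+\|i-i'\|)^{\alpha-2q},\qquad i,i'\in\mathcal I_n.$$

PROOF. The covariance is $\varepsilon^{-\alpha}\sum_{j,k}a'_ja''_k\gamma(t_{i-i'}+t_{j-k})$. The functional $f\mapsto\sum a'_ja''_kf(j-k)$ annihilates polynomials of degree below $2q$. If $\|i-i'\|$ exceeds a large constant, Taylor's theorem and (C1) therefore give the bound $C\varepsilon^{2q-\alpha}\|t_{i-i'}\|^{\alpha-2q}$. Otherwise, use the fact that both variances are bounded. □

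We next set up some Gaussian calculus. Let $H\subset L^2(P)$ be the closed linear span of the variables $X(t)$. For $W\in H$, let $W^{\otimes2}$ be the operator $\xi\mapsto E(W\xi)W$ on $H$. Consider finite sums

$$U=\sum_if_i(\xi_i)A_i,$$

where $\xi_i\in H$, each $f_i$ is bounded with four bounded continuous derivatives, and each $A_i$ is a symmetric operator of finite rank.

Choose finitely many independent standard normal variables $z_k\in H$ whose span contains the $\xi_i$ and the ranges of the $A_i$. Then $U$ is a symmetric matrix $(U_{kl})$ of functions of $z$. The adjoint of $\partial_k=\partial/\partial z_k$ under the Gaussian law is $\partial_k^*=z_k-\partial_k$, and we define

$$I(U)=\sum_{k,l}\partial_k^*\partial_l^*U_{kl}.$$

Carrying out the differentiation gives

$$I\{f(\xi)A\}=f(\xi)I(A)-2f'(\xi)\,A\xi+f''(\xi)\,E(\xi\cdot A\xi),\qquad I(W^{\otimes2})=W^2-EW^2.\tag{4.2}$$

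In particular, $I$ does not depend on the choice of the $z_k$.

For matrices or scalars, define $\langle U,U'\rangle_*=\sum_{r=0}^2E\langle\nabla^rU,\nabla^rU'\rangle$, where the inner product on the right is the sum of products of corresponding entries. This is also independent of the $z_k$. For scalar $\Phi$ and $\Phi'$,

$$\langle\Phi W^{\otimes2},\Phi'W'^{\otimes2}\rangle_*=\langle\Phi,\Phi'\rangle_*\,\{E(WW')\}^2.\tag{4.3}$$

Part (i) of the next lemma is the classical $L^2$ bound for the double Skorohod integral [see Nualart (2006), Chapter 1]. We include its proof.

LEMMA 4.2. (i) $E\,I(U)^2\le4\|U\|_*^2$.

(ii) *Let $Y_i$ be as in Lemma 4.1 and let $f$ be as above. Let $\xi_i,\xi'_i\in H$ have variances at most $\gamma(0)$. Then*

$$E\,I\Big(n^{-1}\sum_{i\in\mathcal I_n}f(\xi_i)Y_i^{\otimes2}\Big)^2\le Cs_q^2,$$

$$E\,I\Big(n^{-1}\sum_{i\in\mathcal I_n}\{f(\xi_i)-f(\xi'_i)\}Y_i^{\otimes2}\Big)^2\le Cs_q^2\max_iE(\xi_i-\xi'_i)^2.$$

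PROOF. Since $\partial_k\partial_r^*=\partial_r^*\partial_k+1_{\{k=r\}}$,

$$\partial_k\partial_lI(U)=2U_{kl}+2\sum_r\partial_r^*(\partial_lU_{kr}+\partial_kU_{lr})+\sum_{r,s}\partial_r^*\partial_s^*\partial_k\partial_lU_{rs}.$$

Insert this in $E\,I(U)^2=\sum_{k,l}E\{U_{kl}\,\partial_k\partial_lI(U)\}$ and take adjoints again. The result is

$$E\,I(U)^2=2\sum EU_{kl}^2+4\sum E(\partial_rU_{kl}\,\partial_lU_{kr})+\sum E(\partial_r\partial_sU_{kl}\,\partial_k\partial_lU_{rs}).\tag{4.4}$$

The Cauchy–Schwarz inequality now gives (i).

By (4.3) and Lemma 4.1,

$$\Big\|n^{-1}\sum_i\Phi_iY_i^{\otimes2}\Big\|_*^2\le Cs_q^2\max_i\|\Phi_i\|_*^2.$$

If $\xi=y^Tz$, then $\|y\|^2=E\xi^2$ and $\nabla^rf(\xi)=f^{(r)}(\xi)y^{\otimes r}$. Since $f$, $f'$ and $f''$ are bounded and Lipschitz, we have $\|f(\xi_i)\|_*\le C$ and $\|f(\xi_i)-f(\xi'_i)\|_*^2\le CE(\xi_i-\xi'_i)^2$. Thus (ii) follows from (i). □

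The last lemma is the usual diagonalization of a Gaussian quadratic form.

LEMMA 4.3. *Let $A_n$ be symmetric operators of finite rank on $H$, with $\|A_n\|_{\rm op}\to0$ and $2\operatorname{tr}A_n^2\to\tau^2$. Then, for each $\xi\in H$,*

$$E\exp\{\mathrm iI(A_n)+\mathrm i\xi\}\to\exp\{-(\tau^2+E\xi^2)/2\}.$$

PROOF. Choose the $z_k$ so that $A_n=\sum\lambda_kz_k^{\otimes2}$ and $\xi=\sum y_kz_k$, allowing zero eigenvalues. The expectation equals

$$\prod_k(1-2\mathrm i\lambda_k)^{-1/2}\exp\Big\{-\mathrm i\lambda_k-\frac{y_k^2}{2(1-2\mathrm i\lambda_k)}\Big\}=\exp\Big[-\sum_k\Big(\lambda_k^2+\frac{y_k^2}2\Big)\{1+O(\|A_n\|_{\rm op})\}\Big].\qquad\square$$

## 5. Proofs.

Let $q=\min(p+1,2)$. Then $s_q=O(n^{-1/2})$ in the setting of Theorem A, and $s_q=O(\varepsilon^{2-\alpha})$ in that of Theorem B. Define

$$\bar G_1=n^{-1}\sum_{i\in\mathcal I_n}h(X_i),\qquad N_u=\mu_u^{-1}I\Big(n^{-1}\sum_{i\in\mathcal I_n}h(X_i)Y_{iu}^{\otimes2}\Big),\qquad N=\sum_uL_uN_u.$$

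Formula (4.2) defines $N_u$ path by path, even when $h$ is unbounded.

For an integer $R\ge1$, divide $[0,1)^d$ into half-open cubes $b$ of side $1/R$, called blocks, with centers $\tau_b$. If $t_i\in b$, then $E\{X_i-X(\tau_b)\}^2\le CR^{-\alpha}$.

PROOF OF THEOREM A. There are four steps, and the first three apply to Theorem B as well.

STEP 1. Reduce Steps 2 and 4 to the case in which $g$ has compact support.

STEP 2. Show that $N_u=O_p(s_q)$ and that

$$\varepsilon^{-\alpha}\bar Z_u/\mu_u=\bar G_1+\varepsilon^\alpha u^\alpha\kappa J+\varepsilon u\Delta(c)+N_u+o_p(\varepsilon^\alpha+n^{-1/2}).\tag{5.1}$$

STEP 3. Deduce that

$$\hat\alpha-\alpha_n=\varepsilon^\alpha F+\varepsilon F_\partial+N/G_1+o_p(\varepsilon^\alpha+s_q).\tag{5.2}$$

STEP 4. Show that

$$(n^{1/2}N,X)\xrightarrow{\mathcal D}\Big(\sigma\int_Qh\{X(t)\}\,dB(t),\,X\Big).\tag{5.3}$$

PROOF OF STEP 1. Replace $g$ by a compactly supported $C^5$ function that agrees with it on $[-K,K]$. No variable in (5.1) or (5.3) changes on the event $\Omega_K=\{\sup_{[-1,2]^d}|X|<K\}$, and $P(\Omega_K)\to1$ as $K\to\infty$. The replacement violates (C3), but that condition is not used in Steps 2 and 4. □

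PROOF OF STEP 2. The bound on $N_u$ is Lemma 4.2(ii). Fix $u$, $j$ and $k$, and write

$$x_i=X_{i+uj},\qquad y_i=X_{i+uk},\qquad\xi_i=\tfrac12(x_i+y_i),\qquad W_i=\varepsilon^{-\alpha/2}(x_i-y_i).$$

Then $E(\xi_iW_i)=0$ and $w=EW_i^2\to u^\alpha\nu(j-k)$. Taylor's theorem about $\xi_i$ gives

$$\varepsilon^{-\alpha}\{g(x_i)-g(y_i)\}^2=h(\xi_i)W_i^2+\tfrac1{12}\varepsilon^\alpha(g'g''')(\xi_i)W_i^4+O(\varepsilon^{2\alpha}W_i^6),$$

$$\tfrac12\{h(x_i)+h(y_i)\}=h(\xi_i)+\tfrac18\varepsilon^\alpha h''(\xi_i)W_i^2+O(\varepsilon^{2\alpha}W_i^4),$$

with nonrandom implied constants. Subtracting $w$ times the second line from the first yields

$$\begin{aligned}\varepsilon^{-\alpha}\{g(x_i)-g(y_i)\}^2={}&\tfrac12w\{h(x_i)+h(y_i)\}+h(\xi_i)(W_i^2-w)\\&+\varepsilon^\alpha\big\{\tfrac1{12}(g'g''')(\xi_i)W_i^4-\tfrac18wh''(\xi_i)W_i^2\big\}+O\{\varepsilon^{2\alpha}(1+W_i^6)\}.\end{aligned}\tag{5.4}$$

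We average over $i\in\mathcal I_n$. The remainder contributes $O_p(\varepsilon^{2\alpha})$, and the other three terms are treated in turn.

*First term.* For fixed $e\in\mathbf Z^d$, continuity of $X$ gives

$$n^{-1}\sum_i\{h(X_{i+e})-h(X_i)\}=\varepsilon\Delta(e)+o_p(\varepsilon).$$

Indeed, for a unit step the sum telescopes to Riemann sums over two opposite faces of $Q$, and any $e$ is reached in finitely many unit steps. The first term therefore has average

$$w\big[\bar G_1+\varepsilon u\Delta\{(j+k)/2\}\big]+o_p(\varepsilon).\tag{5.5}$$

*Second term.* Since $W_i^{\otimes2}\xi_i=0$, formula (4.2) shows that this term is exactly $I\{h(\xi_i)W_i^{\otimes2}\}$. Now $E(\xi_i-X_i)^2\le C\varepsilon^\alpha$. By Lemma 4.2(ii) with $q=1$, and by (4.1), the average is

$$I\Big(n^{-1}\sum_ih(X_i)W_i^{\otimes2}\Big)+o_p(n^{-1/2}).\tag{5.6}$$

*Third term.* For bounded Lipschitz $f$ and $r\in\{2,4\}$,

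$$n^{-1}\sum_if(\xi_i)(W_i^r-EW_i^r)\to0\quad\text{in }L^1.$$

To see this, replace $\xi_i$ by $X(\tau_b)$ for $t_i\in b$. This costs at most $C(R^{-\alpha/2}+\varepsilon^{\alpha/2})$ in $L^1$. For each block, $n^{-1}\sum_{t_i\in b}W_i^r$ has variance at most $Cs_1^2$, by Lemma 4.1 and the inequality $|\operatorname{cov}(W_i^r,W_{i'}^r)|\le C\{E(W_iW_{i'})\}^2$. Let $n\to\infty$ and then $R\to\infty$.

We may thus replace $W_i^4$ by $3w^2$ and $W_i^2$ by $w$. Because $h''=2g'g'''+2(g'')^2$, the terms in $g'g'''$ cancel. The third term has average

$$-\tfrac14\varepsilon^\alpha w^2J+o_p(\varepsilon^\alpha).\tag{5.7}$$

Finally, multiply (5.5)–(5.7) by $-\frac12a_ja_k$ and sum over $j$ and $k$. By (1.1), this operation turns the averaged left side of (5.4) into $\varepsilon^{-\alpha}\bar Z_u$. It also turns $w$ into $\mu_u$ and $W_i^{\otimes2}$ into $Y_{iu}^{\otimes2}$, exactly. Since $-\frac12a_ja_kw/\mu_u\to\omega_{jk}$, division by $\mu_u$ gives (5.1). □

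PROOF OF STEP 3. Here $g$ is the original function. By (C3) and Fubini's theorem, $G_1>0$ almost surely, and $\bar G_1\to G_1$ by continuity. Write the right side of (5.1) as $\bar G_1+T_u$, where $T_u=O_p(\varepsilon^\alpha+s_q)=o_p(1)$. Since $\sum L_u=0$,

$$\hat\alpha-\alpha_n=\sum_uL_u\log(1+T_u/\bar G_1)=G_1^{-1}\sum_uL_uT_u+o_p(\varepsilon^\alpha+s_q).$$

This is (5.2). □

PROOF OF STEP 4. For each block, put

$$A_b=n^{-1/2}\sum_{t_i\in b}\sum_uL_u\mu_u^{-1}Y_{iu}^{\otimes2}.$$

By Lemma 4.2(ii), $n^{1/2}N$ differs from $\sum_bI[h\{X(\tau_b)\}A_b]$ by at most $CR^{-\alpha/2}$ in $L^2$, uniformly in $n$.

Fix $R$, and recall that $2q-\alpha>d/2$. Lemma 4.1 shows that the series for $\sigma^2$ converges absolutely. With dominated convergence in $k=i-i'$, it also gives

$$2\operatorname{tr}(A_bA_{b'})=\frac2n\sum_{t_i\in b,\ t_{i'}\in b'}\sum_{u,v}\frac{L_uL_v}{\mu_u\mu_v}\{E(Y_{iu}Y_{i'v})\}^2\to\sigma^2|b\cap b'|.$$

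The norm of $\sum_{t_i\in b}Y_{iu}^{\otimes2}$ is the largest eigenvalue of the covariance matrix of these $Y_{iu}$. That eigenvalue is at most the largest absolute row sum, so

$$\|A_b\|_{\rm op}\le Cn^{-1/2}\sum_{k\in\mathcal I_n-\mathcal I_n}(1+\|k\|)^{\alpha-2q}\to0.$$

By (4.2), it follows that $I[h\{X(\tau_b)\}A_b]-h\{X(\tau_b)\}I(A_b)\to0$ in $L^2$.

Now apply Lemma 4.3 to linear combinations of the $A_b$ and of values of $X$. Since the law of $X$ on $C(Q)$ is tight, we obtain $(\{I(A_b)\}_b,X)\xrightarrow{\mathcal D}(\{\sigma B(b)\}_b,X)$. Hence, jointly with $X$,

$$\sum_bI[h\{X(\tau_b)\}A_b]\xrightarrow{\mathcal D}\sigma\sum_bh\{X(\tau_b)\}B(b).$$

As $R\to\infty$, the right side converges in $L^2$ to $\sigma\int_Qh\{X(t)\}\,dB(t)$. The approximation to $n^{1/2}N$ was uniform in $n$, so the two limits may be interchanged, and (5.3) follows. □

Given $X$, the first component of the limit in (5.3) is $N(0,\sigma^2G_2)$. We have $G_2\ge G_1^2>0$, and $\sigma>0$ is checked in the Appendix. Thus (5.2) is (2.2) with $Z_n=n^{1/2}N/(\sigma\sqrt{G_2})$. The remaining assertions follow because $F$, $F_\partial$, $G_1$ and $G_2$ are almost surely continuous functionals of $X$. □

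PROOF OF THEOREM B. Now $\alpha>1$, so $\varepsilon^\alpha+\varepsilon=o(\varepsilon^{2-\alpha})$. By (5.2), it suffices to find the limit of $\varepsilon^{\alpha-2}N$. Suppose first that $g$ has compact support.

For $t$ in the grid cell with lower corner $t_i$, put $X^n(t)=X_i$ and $V_{nu}(t)=\varepsilon^{-1}\sum_ja_jX_{i+uj}$. Then $\varepsilon^{\alpha-2}N=I(U_n)$, where

$$U_n=\sum_uL_u\mu_u^{-1}\int_Qh\{X^n(t)\}V_{nu}(t)^{\otimes2}\,dt.$$

We show that $(U_n)$ is a Cauchy sequence. Let $n'\ge n\to\infty$, let $\varepsilon'=n'^{-1/d}$, and let $s\ne t$. We claim that

$$E\{V_{nu}(s)V_{n'v}(t)\}\to-uv\,\partial_\theta^2\gamma(s-t),\qquad|E\{V_{nu}(s)V_{n'v}(t)\}|\le C\|s-t\|^{\alpha-2},$$

where $\partial_\theta=\theta^T\nabla$. Because $\sum a_j=0$, the covariance is $(\varepsilon\varepsilon')^{-1}$ times a fixed linear combination of mixed second differences of $\gamma$. These have steps $\varepsilon u\Lambda_nj$ and $\varepsilon'v\Lambda_{n'}k$, and are taken within $O(\varepsilon)$ of $s-t$.

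If $\|s-t\|$ exceeds a large multiple of $\varepsilon$, the mean value theorem and (C1) give both the limit and the bound. Otherwise all the arguments lie in a ball of radius $C\varepsilon$ about the origin, on which $\gamma$ has Lipschitz constant $C\varepsilon^{\alpha-1}$. Taking the $\varepsilon'$-difference first then bounds the covariance by $C\varepsilon^{\alpha-2}\le C\|s-t\|^{\alpha-2}$. This proves the claim.

The function $\Gamma(s,t)=\langle h\{X(s)\},h\{X(t)\}\rangle_*$ is bounded and continuous, and $\|s-t\|^{2\alpha-4}$ is integrable on $Q^2$. By (4.3) and dominated convergence,

$$\langle U_n,U_{n'}\rangle_*\to\chi^2\int_Q\int_Q\Gamma(s,t)\{\partial_\theta^2\gamma(s-t)\}^2\,ds\,dt.\tag{5.8}$$

Hence $U_n$ converges in $\|\cdot\|_*$ to some $U$. By Lemma 4.2(i), $I$ extends continuously to the completion, and $I(U_n)\to I(U)$ in $L^2$. This extension is the double Skorohod integral.

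It remains to identify $U$. Under the spectral representation, an element $W=\int\phi\,dZ_X$ of $H$ corresponds to $\phi$, and $W^{\otimes2}$ corresponds to $\phi(x_1)\phi(x_2)$. The function corresponding to $V_{nu}(t)$ tends to $\mathrm iu\theta^Tx\,e^{\mathrm it^Tx}$ for each $x$, uniformly in $t$. So, for every path of $X$ and every $(x_1,x_2)$,

$$U_n(x_1,x_2)\to\chi\,(\mathrm i\theta^Tx_1)(\mathrm i\theta^Tx_2)\int_Qe^{\mathrm it^T(x_1+x_2)}h\{X(t)\}\,dt.$$

This pointwise limit must be $U$, and $I(U)/G_1$ is the limit stated in the theorem.

For general $g$, truncate as in Step 1. Any two truncations at levels at least $K$ give the same $N$ on $\Omega_K$, so their limits agree almost surely there. This defines the integral for $g$ and gives convergence in probability. □

## APPENDIX: THE CONSTANTS $\sigma$ AND $F$

*Positivity of $\sigma$.* In the setting of Theorem A, each $\rho_{uv}$ is square summable. Let $f_{uv}(x)=\sum_k\rho_{uv}(k)e^{-\mathrm ik^Tx}$ and $\hat a(x)=\sum_ja_je^{\mathrm ij^Tx}$. From the definition of $\rho_{uv}$,

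$$\sum_{j,l}a_ja_l\,\rho_{uv}(k+j-l)=\sum_{j,l}a_ja_l\,\rho_{11}(k+uj-vl).$$

Thus $|\hat a(x)|^2f_{uv}(x)=\hat a(ux)\overline{\hat a(vx)}f_{11}(x)$. Parseval's identity gives

$$\sigma^2=\frac2{(2\pi)^d}\int_{[-\pi,\pi]^d}\Big\{\sum_u\ell_u|\hat a(ux)|^2\Big\}^2\frac{|f_{11}(x)|^2}{|\hat a(x)|^4}\,dx.$$

The trigonometric polynomial in braces is not identically zero, because the highest frequency contributed by the largest $u$ with $L_u\ne0$ cannot cancel. It is therefore nonzero almost everywhere. Also $f_{11}\not\equiv0$, since $\rho_{11}(0)=\mu>0$. Hence $\sigma>0$.

*Comparison with the constants of CW.* This calculation is needed only for comment 4 of Section 2.3. Fix $u$, and let $W_j=\varepsilon^{-\alpha/2}(X_{uj}-X_0)$, $K_{jk}=E(W_jW_k)$ and $Y=\sum a_jW_j$. CW use a Gaussian variable $\zeta$ satisfying $E(\zeta W_j)=-K_{jj}/2$.

Two repairs are needed. In their (5.13), $Y^2$ must be centered, as it is in their (5.8). In their (5.21), the factor $Y$ in $\tau_{3u}$ should not be squared. Put

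$$S_1=\sum_ja_jK_{jj},\qquad S_2=\sum_{j,k}a_ja_kK_{jk}K_{kk},\qquad S_3=\sum_{j,k}a_ja_kK_{jk}^2.$$

The Gaussian fourth-moment formula then gives

$$\tau_{1u}=E\{(Y^2-\mu_u)\zeta^2\}=\tfrac12S_1^2,\qquad\tau_{2u}=E\Big(Y\zeta\sum a_jW_j^2\Big)=-\tfrac12S_1^2-S_2,$$

$$\tau_{3u}=\tfrac13E\Big(Y\sum a_jW_j^3\Big)=S_2,\qquad\tau_{4u}=\tfrac14E\Big(\sum a_jW_j^2\Big)^2=\tfrac14S_1^2+\tfrac12S_3.$$

Therefore $\tau_{1u}+\tau_{2u}+\tau_{3u}=0$, and

$$\frac{\tau_{1u}+\tau_{2u}+\tau_{4u}}{\mu_u}=\frac1{8\mu_u}\sum_{j,k}a_ja_k(K_{jj}+K_{kk}-2K_{jk})^2\to u^\alpha\kappa.$$

With these values, their formulas (2.7)–(2.9) reduce to the $F$ of (2.1).
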